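\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Rl}{R_{lsqr}}
\newcommand{\Rs}{R_{tsvd}}
\newcommand{\Rt}{R_{tik}}

\begin{document}

\title{The regularization of LSQR and CGLS for linear discrete ill-posed
problems: sharp comparisons with Tikhonov regularization and the truncated SVD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let LSQR, or equivalently CGLS, be applied to a linear discrete ill-posed problem
$\min\|Ax-b\|$ with Gaussian white noise in $b$. Jia asked whether its best iterate
is as accurate as the best Tikhonov or truncated SVD (TSVD) solution, gave
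sufficient conditions for rapidly decaying singular values, and later conjectured a
positive answer in general. We settle the question up to constant factors, in mean
square error. LSQR matches the best Tikhonov solution within an absolute constant
for every matrix of full column rank, every solution and every noise level. Against
the TSVD method it loses a factor of at most $800N(A)$, where $N(A)$ is the largest
number of singular values in an interval $[a,2a)$. For every matrix with simple
singular values, the worst loss is at least $N(A)/32$. Thus the loss is bounded for
all severely ill-posed problems and can be of the order of the dimension for
moderately and mildly ill-posed ones. For singular values of order $i^{-\alpha}$ and
a fixed discrete Picard model, the loss is bounded whenever $\alpha>\frac12$, and
this threshold is sharp. For arbitrary solutions, its worst value is of order
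$\min\{n,L^{1+1/(2\alpha)}\}$, where $L$ is the logarithm of the signal-to-noise
ratio. The proofs rest on deterministic error estimates that do not require the
Ritz values to converge.
\end{abstract}

\section{Introduction and Preliminaries}\label{intro}

We study the linear discrete ill-posed problem
\begin{equation}\label{eq1}
\min_{x\in\mathbb{R}^n}\|Ax-b\|,\qquad b=Ax_{true}+e,\quad A\in\mathbb{R}^{m\times n},
\end{equation}
where $\|\cdot\|$ is the 2-norm. Unless stated otherwise, $e$ is Gaussian with mean
zero and covariance $\eta^2I$, $\eta>0$. Let $A=\sum_{i=1}^n\sigma_iu_iv_i^T$ be the
singular value decomposition (SVD), with $\sigma_1\ge\cdots\ge\sigma_n>0$. Multiple
singular values are allowed. The problem is called severely ill-posed if $\sigma_i$
is of order $\rho^{-i}$ with $\rho>1$. If $\sigma_i$ is of order $i^{-\alpha}$, it is
called moderately ill-posed for $\alpha>1$ and mildly ill-posed for
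$\frac12<\alpha\le1$. A customary model for the discrete Picard condition
\cite{hansen10} is
\begin{equation}\label{picard}
|v_i^Tx_{true}|=\sigma_i^{\beta},\qquad i=1,\ldots,n,\quad\beta>0.
\end{equation}
We assume \eqref{picard} only where we say so.

Since the naive solution $A^\dagger b$ is dominated by noise, \eqref{eq1} must be
regularized. The two reference methods are the truncated SVD (TSVD) method and
standard-form Tikhonov regularization:
\[
x_j^{tsvd}=\sum_{i=1}^j\frac{u_i^Tb}{\sigma_i}v_i\quad(0\le j\le n),\qquad
x_\lambda=\sum_{i=1}^n\frac{\sigma_i^2}{\sigma_i^2+\lambda^2}\frac{u_i^Tb}{\sigma_i}v_i
\quad(\lambda>0).
\]
For large problems one runs LSQR \cite{paige82}, or the equivalent CGLS, and stops
early. The error of its iterates $x^{(k)}$ typically falls and then rises, which is
known as semi-convergence. We measure each method by its best regularized solution:
\begin{gather*}
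\Rl=\E\min_{k\ge0}\|x^{(k)}-x_{true}\|^2,\\
\Rs=\E\min_{0\le j\le n}\|x_j^{tsvd}-x_{true}\|^2,\qquad
\Rt=\E\inf_{\lambda>0}\|x_\lambda-x_{true}\|^2 .
\end{gather*}

Bj\"orck and Eld\'en \cite{bjorck79} asked in 1979 for which problems early stopping
works. In the terminology of Jia \cite{jia17}, LSQR has the \emph{full
regularization} if its best iterate is as accurate as the best solution of a
reference method. His analysis assumes simple singular values, the model
\eqref{picard} and idealized noise coefficients, and it derives the full
regularization from the Ritz values approximating the large singular values in
natural order. The sufficient conditions are $\rho\ge1+\sqrt2$, or an inequality
that forces $(1+1/k_0)^\alpha>2$, where $k_0$ is the best TSVD index. For fixed
$\alpha$, the latter fails once the noise is small. For mildly ill-posed problems,
\cite{jia17} asserts that the full regularization generally fails. The analysis is
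refined in \cite{jia20a,jia20b} and extended to multiple singular values in
\cite{jia20c}. Experiments in \cite{jia20a} show that the natural order is not
necessary, and \cite{jia20b} conjectures that LSQR has the full regularization in
general.

A second line of work concerns convergence rates. Nemirovskii \cite{nemi} proved
order optimality over source sets for bounded noise; see also Hanke \cite{hanke95}.
For white noise and $\alpha>\frac12$, Hucker and Rei\ss\ \cite{hr} obtained minimax
rates over source sets for linearly interpolated iterates. Such rates do not compare
two methods on a given problem. The closest result that does is due to Hucker,
Rei\ss\ and Stark \cite{hrs}, who compare the interpolated iterates with gradient
flow and Tikhonov regularization. It concerns the prediction error, which in the
present setting is $\|A(x-x_{true})\|$, and its constant depends on the spectrum.
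Among linear methods, the TSVD method is known to match, and sometimes to beat by
far, Tikhonov regularization \cite{dhillon} and other monotone filters \cite{kim} in
prediction error. LSQR is neither linear nor a monotone filter.

In this paper ``as accurate as'' means accurate within a factor that is independent
of $n$ and $\eta$. The factor one is impossible in general, even under
\eqref{picard} (Remark~\ref{one} and Theorem~\ref{tsvd}). Define
\[
N(A)=\max_{a>0}\#\{i:\ a\le\sigma_i<2a\}.
\]
We prove the following.
\begin{enumerate}
\item[(i)] $\Rl\le1600\,\Rt$ for all $A$, $x_{true}$ and $\eta$ (Theorem~\ref{tik}).
\item[(ii)] $\Rl\le800N(A)\Rs$ for all $A$, $x_{true}$ and $\eta$. For every $A$ with
simple singular values, the supremum of $\Rl/\Rs$ is at least $N(A)/32$
(Theorem~\ref{tsvd}).
\item[(iii)] $\Rl/\Rs$ is bounded for every $\rho>1$ with no assumption on
$x_{true}$, and for every $\alpha>\frac12$ under \eqref{picard} with $\beta$ fixed.
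It is unbounded for $\alpha\le\frac12$ (Theorems~\ref{severe}--\ref{half}).
\item[(iv)] For $\sigma_i=i^{-\alpha}$ with $\alpha>\frac12$, the worst ratio
$\Rl/\Rs$ subject to $\|x_{true}\|\le e^L\eta$ is of order
$\min\{n,L^{1+1/(2\alpha)}\}$ (Theorem~\ref{log}).
\end{enumerate}
In this sense Jia's conjecture holds for all three kinds of problems under each
fixed model \eqref{picard}. It holds uniformly over all solutions precisely when
$N(A)$ stays bounded, if the singular values are simple.

Section~\ref{lsqr} recalls LSQR and introduces a stopping index. Section~\ref{est}
contains the deterministic estimates. Section~\ref{reg} proves (i) and (ii),
Section~\ref{kinds} proves (iii) and (iv), and Section~\ref{concl} concludes.

Arithmetic is exact throughout. For $w\in\mathbb{R}^n$ we write $w_i=v_i^Tw$, and we
abbreviate
\[
x=x_{true},\quad y=A^\dagger b,\quad \xi=y-x=A^\dagger e,\quad t_i=\sigma_i^2,\quad
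S_j=\sum_{i=1}^j\frac1{t_i},\quad \delta_j^2=\sum_{i=j+1}^nx_i^2 .
\]
The $\xi_i$ are independent centered Gaussians with variances $\eta^2/t_i$.

\section{The LSQR algorithm}\label{lsqr}

LSQR starts from $x^{(0)}=0$, and $x^{(k)}$ minimizes $\|Aw-b\|$ over
$w\in span\{A^Tb,\ldots,(A^TA)^{k-1}A^Tb\}$. It is computed from the $(k+1)\times k$
matrix $B_k$ produced by Lanczos bidiagonalization. The singular values
$\theta_1^{(k)}>\cdots>\theta_k^{(k)}$ of $B_k$ are the Ritz values.

Call $t$ a \emph{node} if $t=t_i$ for some $i$ with $y_i\ne0$, and let $d$ be the
number of distinct nodes. For polynomials $p$ and $q$ put
\[
\langle p,q\rangle=\sum_{i=1}^nt_i^2y_i^2\,p(t_i)q(t_i).
\]
The following facts are standard; see \cite[Chapter 2]{hanke95} and \cite{vorst86}.

\begin{proposition}\label{basic}
LSQR terminates at step $d$ with $x^{(d)}=y$. For $0\le k\le d$,
\[
x^{(k)}=y-r_k(A^TA)y,\qquad r_k(t)=\prod_{l=1}^k\Big(1-\frac{t}{(\theta_l^{(k)})^2}\Big),
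\]
and $\langle r_k,q\rangle=0$ whenever $\deg q<k$. The zeros of $r_d$ are the nodes.
For $k<d$ the zeros of $r_k$ strictly interlace those of $r_{k+1}$. Moreover,
$0<\theta_l^{(k)}\le\sigma_l$ for $l\le k$.
\end{proposition}

As in \cite{nemi,hanke95,hrs}, we measure the progress of the iteration by
\begin{equation}\label{tau}
\tau_k=-r_k'(0)=\sum_{l=1}^k(\theta_l^{(k)})^{-2}=\|B_k^\dagger\|_F^2 .
\end{equation}
Proposition~\ref{basic} gives $0=\tau_0<\tau_1<\cdots<\tau_d$ and $\tau_k\ge S_k$.
For $s>0$ we define the stopping index
\begin{equation}\label{stop}
k(s)=\max\{k\le d:\ \tau_k\le2s\}.
\end{equation}
It is computable from the small matrices $B_k$ alone.

We borrow from \cite{hr} the device of interpolating the iterates, and use it only
inside the proofs. For $\tau_k<s\le\tau_{k+1}$ put
\begin{equation}\label{interp}
\omega=\frac{s-\tau_k}{\tau_{k+1}-\tau_k},\qquad p_s=(1-\omega)r_k+\omega r_{k+1},\qquad
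X(s)=y-p_s(A^TA)y .
\end{equation}
Set $X(0)=0$, and $X(s)=y$ for $s>\tau_d$. Then $X(\tau_k)=x^{(k)}$, and $X$ is affine
on each $[\tau_k,\tau_{k+1}]$.

\section{Estimates for the distance between an LSQR iterate and a given vector}
\label{est}

In this section $b$ is arbitrary and nothing is random. Splitting the spectrum at the
smallest zero $z$ of the residual polynomial $p$, and testing against $p/(z-t)$, is
Nemirovskii's idea \cite{nemi}. It was carried over to interpolated iterates in
\cite{hr}, where part (a) below also appears. In those works it bounds the residual
norm. In part (c) we keep the full weight $t^2/|t-z|$ and bound the solution
components directly. Part (b), which uses the classical separation of zeros by nodes,
provides the link with the TSVD method.

\begin{lemma}\label{poly}
Let $\tau_k<s\le\tau_{k+1}$ and $p=p_s$. Then $p$ has simple zeros
$0<z_1<\cdots<z_{k+1}$, and $\sum_l1/z_l=s$. With $z=z_1$ and $I=\{i:t_i<z\}$, the
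following hold.
\begin{enumerate}
\item[(a)] $sz\ge1$. For $0\le t\le z$ we have $0\le p(t)\le e^{-st}$ and
$t/z\le1-p(t)\le\min\{1,st\}$.
\item[(b)] $S_i>s$ for every $i\in I$.
\item[(c)] $\displaystyle\sum_{i\notin I}p(t_i)^2y_i^2\le
\frac14\sum_{i\in I}p(t_i)\big(1-p(t_i)\big)^2y_i^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\omega=1$ the zeros are those of $r_{k+1}$. Let $\omega<1$. By interlacing,
$p=(1-\omega)r_k$ has the sign $(-1)^{l-1}$ at the $l$-th smallest zero of $r_{k+1}$,
and $p$ has the sign $(-1)^{k+1}$ near $+\infty$. This yields $k+1$ simple positive
zeros. Since $p(0)=1$ and $-p'(0)=s$, we get $p(t)=\prod_l(1-t/z_l)$ and
$\sum_l1/z_l=s$.

(a) Clearly $s\ge1/z$. On $[0,z]$ every factor $1-t/z_l$ lies in $[0,1]$. Hence the
product is at most $1-t/z$, at most $e^{-st}$, and at least $\max\{0,1-st\}$.

(b) We claim that each interval $(z_l,z_{l+1}]$, $1\le l\le k$, contains a node. This
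is clear if $p=r_d$. Otherwise $p$ is nonzero at some node. The polynomial
$q=p/\big((t-z_l)(t-z_{l+1})\big)$ has degree $k-1$, so $\langle p,q\rangle=0$. If the
interval contained no node, then $pq$ would be nonnegative at every node and positive
at one of them, a contradiction.

Now let $t_i<z$. The $k$ nodes just found are distinct and larger than $t_i$, so they
occur among $t_1,\ldots,t_{i-1}$. Therefore $\sum_{l=1}^k1/z_{l+1}\le S_{i-1}$. Adding
$1/z<1/t_i$ gives $s<S_i$.

(c) The polynomial $q=p/(z-t)$ has degree $k$. Its leading coefficient has the sign
$(-1)^k$, as does that of $r_k$. Thus $q=cr_k+(\text{lower order terms})$ with $c>0$,
and
\[
\langle p,q\rangle=(1-\omega)c\langle r_k,r_k\rangle\ge0 .
\]
The terms with $t_i=z$ vanish, so this says that
\[
\sum_{t_i>z}\frac{t_i^2}{t_i-z}\,p(t_i)^2y_i^2\le
\sum_{t_i<z}\frac{t_i^2}{z-t_i}\,p(t_i)^2y_i^2 .
\]
For $t>z$ we have $t^2/(t-z)\ge4z$. For $t<z$, part (a) gives
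\[
\frac{t^2}{z-t}\,p(t)^2=z\Big(\frac tz\Big)^2\frac{p(t)}{1-t/z}\,p(t)
\le z\big(1-p(t)\big)^2p(t).
\]
Dividing by $4z$ proves (c).
\end{proof}

The following seminorms will play the roles of the regularization error and the
perturbation error:
\[
\cB_s(w)=\Big(\sum_{i:\,S_i>s}e^{-st_i}w_i^2\Big)^{1/2},\qquad
\cP_s(w)=\Big(\sum_{i=1}^n\min\{1,st_i\}^2w_i^2\Big)^{1/2}.
\]
They do not depend on $b$. As $s$ grows, $\cB_s$ is nonincreasing and $\cP_s$ is
nondecreasing, and $\cP_{2s}\le2\cP_s$.

\begin{theorem}\label{upper}
For all $b\in\mathbb{R}^m$, $w\in\mathbb{R}^n$ and $s>0$,
\begin{equation}\label{master}
\|x^{(k(s))}-w\|\le3\,\cB_s(w)+\frac{16}3\,\cP_s(y-w).
\end{equation}
\end{theorem}

\begin{proof}
Put $h=y-w$. We first prove that
\begin{equation}\label{cont}
\|X(s)-w\|\le\cB_s(w)+\frac43\cP_s(h),\qquad s>0 .
\end{equation}
Let $s\le\tau_d$. Use the notation of Lemma~\ref{poly} and write $p_i=p(t_i)$. The
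$i$-th coefficient of $X(s)-w$ is
\begin{equation}\label{coef}
(1-p_i)h_i-p_iw_i=h_i-p_iy_i .
\end{equation}
Define the nonnegative numbers $a_1,a_2,b_1,b_2$ by
\begin{align}
a_1^2&=\sum_{i\in I}\min\{1,st_i\}^2h_i^2,& a_2^2&=\sum_{i\notin I}h_i^2,\label{a12}\\
b_1^2&=\sum_{i\in I}p_i^2w_i^2,& b_2^2&=\frac14\sum_{i\in I}p_i(1-p_i)^2w_i^2.\notag
\end{align}
Since $sz\ge1$, we have $a_1^2+a_2^2=\cP_s(h)^2$. By the first form in \eqref{coef} and
part (a), the coefficients in $I$ have norm at most $b_1+a_1$. By the second form,
parts (a) and (c), and $y=w+h$, the remaining ones have norm at most $a_2+b_2+a_1/2$.
The triangle inequality in $\mathbb{R}^2$ gives
\[
\|X(s)-w\|\le\big(b_1^2+b_2^2\big)^{1/2}+\big(a_1^2+(a_2+a_1/2)^2\big)^{1/2}.
\]
For $i\in I$ we have $p_i^2+\frac14p_i(1-p_i)^2\le p_i\le e^{-st_i}$ and, by part (b),
$S_i>s$. So the first term is at most $\cB_s(w)$. The square of the second term is at
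most $\frac74a_1^2+\frac32a_2^2\le\frac{16}9\cP_s(h)^2$. This proves \eqref{cont} for
$s\le\tau_d$.

Let $s>\tau_d$, so that $X(s)-w=h$. Every node $t$ satisfies $1/t\le\tau_d<s$. Hence
$st_i<1$ implies $y_i=0$. It also implies $S_i>s$, and
\[
|h_i|=|w_i|\le e^{-st_i/2}|w_i|+st_i|h_i| .
\]
All other coefficients of $h$ have weight one in $\cP_s(h)$. Thus
$\|h\|\le\cB_s(w)+\cP_s(h)$, and \eqref{cont} holds.

It remains to pass to a true iterate. Write $k=k(s)$, $\cB=\cB_s(w)$ and
$\cP=\cP_s(h)$. By \eqref{cont},
\[
\|X(s')-w\|\le\cB+\frac83\cP,\qquad s\le s'\le2s .
\]
If $\tau_k\ge s$, take $s'=\tau_k$. If $\tau_k<s$, then $X$ is affine on $[\tau_k,2s]$,
because either $k=d$ or $\tau_{k+1}>2s$. Extrapolating backwards, we get
\[
x^{(k)}=(1+\mu)X(s)-\mu X(2s),\qquad\mu=(s-\tau_k)/s\in(0,1].
\]
Therefore $\|x^{(k)}-w\|\le2(\cB+\frac43\cP)+(\cB+\frac83\cP)$, which is \eqref{master}.
\end{proof}

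\begin{remark}
The sequence $\tau_k$ may jump far past any prescribed $s$. The last step of the proof
shows that the iterate before such a jump is already accurate, so no interpolation is
needed in computation.
\end{remark}

The next result shows that the perturbation term cannot be removed.

\begin{theorem}\label{lower}
Let $1\le j\le k\le d$ and $w\in span\{v_1,\ldots,v_j\}$. Then
\[
\|x^{(k)}-w\|\ge\frac12\,\cP_{S_j}(y-w).
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{poly} with $s=\tau_k\ge S_j$, so that $p=r_k$ and
$z=(\theta_k^{(k)})^2\le t_j$. Every $i\in I$ exceeds $j$, so $w_i=0$ and $y_i=h_i$,
where $h=y-w$. Let $E_1$ and $E_2$ be the norms of the coefficients of $x^{(k)}-w$
inside and outside $I$, and let $a_1,a_2$ be as in \eqref{a12}. By \eqref{coef},
$E_1^2=\sum_{i\in I}(1-p_i)^2y_i^2$. For $i\in I$,
\[
1-p_i\ge1-e^{-st_i}\ge\tfrac35\min\{1,st_i\},
\]
so $a_1\le\frac53E_1$. By \eqref{coef} and part (c), $a_2\le E_2+E_1/2$. Hence
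\[
\cP_{S_j}(h)^2\le a_1^2+a_2^2\le\Big(\frac{25}9+\frac12\Big)E_1^2+2E_2^2
\le4\|x^{(k)}-w\|^2 .\qedhere
\]
\end{proof}

\section{Tikhonov regularization, the TSVD method and the regularization of LSQR}
\label{reg}

\subsection{Comparison with Tikhonov regularization}

For $\lambda>0$ let $k_\lambda$ be the last index $k\le d$ with
$\|B_k^\dagger\|_F\le1/\lambda$, or zero if there is none. Equivalently,
$k_\lambda=k(s)$ with $s=1/(2\lambda^2)$.

\begin{theorem}\label{tik}
The following hold for all $A$ and $x_{true}$.
\begin{enumerate}
\item[(a)] For all $b$ and $\lambda$,
$\|x^{(k_\lambda)}-x_\lambda\|\le19\|x_\lambda-x_{2\lambda}\|$.
\item[(b)] For every noise $e$ with mean zero and finite covariance, and every
$\lambda$,
\[
\E\|x^{(k_\lambda)}-x_{true}\|^2\le100\,\E\|x_\lambda-x_{true}\|^2 .
\]
\item[(c)] For Gaussian white noise, $\Rl\le1600\,\Rt$.
\end{enumerate}
\end{theorem}

\begin{proof}
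Let $F=A^TA(A^TA+\lambda^2I)^{-1}$. Its eigenvalues are $f_i=t_i/(t_i+\lambda^2)$, and
$x_\lambda=Fy$. For $u\ge0$ we have
\[
e^{-u/4}\le\frac2{1+u},\qquad\min\Big\{1,\frac u2\Big\}\le\frac32\,\frac u{1+u}.
\]
With $u=t_i/\lambda^2$ and $s=1/(2\lambda^2)$, Theorem~\ref{upper} gives
\begin{equation}\label{68}
\|x^{(k_\lambda)}-w\|\le6\|w-Fw\|+8\|F(y-w)\| .
\end{equation}

(a) For $w=Fy$, the right-hand side of \eqref{68} is $14\|(F-F^2)y\|$. The coefficients
of $x_\lambda-x_{2\lambda}$ are $y_i$ times
\[
\frac{3\lambda^2t_i}{(t_i+\lambda^2)(t_i+4\lambda^2)}\ge\frac34f_i(1-f_i),
\]
and $14\cdot\frac43<19$.

(b) Take $w=x$ in \eqref{68}, apply the Cauchy--Schwarz inequality, and note that
$\E\|x_\lambda-x\|^2=\|x-Fx\|^2+\E\|F\xi\|^2$.

(c) We may assume $x\ne0$, since otherwise $\Rl=0$. Condition on
$|\xi_1|,\ldots,|\xi_n|$, which are almost surely positive. For $D\subset\{1,\ldots,n\}$
put
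\[
G_D(\lambda)=\sum_{i\in D}(1-f_i)^2x_i^2,\qquad H_D(\lambda)=\sum_{i\in D}f_i^2\xi_i^2,
\]
and omit the subscript for the full index set. The function $G$ increases from $0$ and
$H$ decreases to $0$. So $G(\lambda_*)=H(\lambda_*)=:\mu^2$ for some $\lambda_*$, which
depends on $\xi$ only through the $|\xi_i|$. By \eqref{68},
$\min_k\|x^{(k)}-x\|^2\le196\mu^2$.

Now let $D$ be the set of $i$ for which $\xi_i$ and $x_i$ have opposite signs, counting
$x_i=0$ as positive. Conditionally, $D$ is a uniformly distributed subset. For $i\in D$
there is no cancellation in $(x_\lambda-x)_i=f_i\xi_i-(1-f_i)x_i$. By the monotonicity
of $G_D$ and $H_D$, we get for every $\lambda$
\[
\|x_\lambda-x\|^2\ge G_D(\lambda)+H_D(\lambda)\ge\min\{G_D(\lambda_*),H_D(\lambda_*)\}.
\]
Since $D$ and its complement have the same law, each of the events
$G_D(\lambda_*)\ge\mu^2/2$ and $H_D(\lambda_*)\ge\mu^2/2$ has probability at least
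$\frac12$. Both are increasing in $D$. Harris's inequality \cite{harris} states that
increasing events are positively correlated under a product measure, so they occur
together with probability at least $\frac14$. Thus the conditional expectation of
$\inf_\lambda\|x_\lambda-x\|^2$ is at least $\mu^2/8$. Since $8\cdot196<1600$, taking
expectations proves (c).
\end{proof}

\begin{remark}\label{one}
Part (a) allows $\lambda$ to depend on $b$. Hence every parameter-choice method for
Tikhonov regularization yields a stopping rule for LSQR, with error at most
$20\|x_\lambda-x\|+19\|x_{2\lambda}-x\|$. The constant in (c) cannot be one. Indeed, for
$n=1$ the $x_\lambda$ fill the open segment between $x^{(0)}$ and $x^{(1)}$, so
$\Rt<\Rl$ whenever $x\ne0$.
\end{remark}

\subsection{Comparison with the TSVD method}

Put
\[
R_j=\E\|x_j^{tsvd}-x\|^2=\delta_j^2+\eta^2S_j,\qquad
\kappa(s)=\sum_{i=1}^n\min\Big\{st_i,\frac1{st_i}\Big\}.
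\]
Then $\E\,\cP_s(\xi)^2=\eta^2s\kappa(s)$. Theorem~\ref{upper} with $w=x$ and the
Cauchy--Schwarz inequality give
\begin{equation}\label{risk}
\Rl\le\E\|x^{(k(s))}-x\|^2\le\frac{337}9\big(\cB_s(x)^2+\eta^2s\kappa(s)\big),\qquad s>0 .
\end{equation}
We shall twice use the following fact. If $Y$ is a nonnegative combination of squares
of independent centered Gaussians and $\E Y=1$, then $\E Y^2\le3$.

\begin{lemma}\label{oracle}
$\frac18\min_jR_j\le\Rs\le\min_jR_j$.
\end{lemma}

\begin{proof}
Only the first inequality needs proof, and we may assume $x\ne0$. Let $R=\min_jR_j$, and
let $l\ge1$ be the first index with $\eta^2S_l\ge\delta_l^2$. Then
$R\le R_l\le2\eta^2S_l$ and $R\le R_{l-1}\le2\delta_{l-1}^2$. Put
$Y=\sum_{i\le l}\xi_i^2/(\eta^2S_l)$. The squared error
$\delta_j^2+\sum_{i\le j}\xi_i^2$ of $x_j^{tsvd}$ is at least $R/2$ for $j<l$ and at
least $RY/2$ for $j\ge l$. Finally,
$\E\min\{1,Y\}\ge\E(Y-Y^2/4)\ge\frac14$.
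\end{proof}

The next lemma expresses a simple mechanism. If the first $j$ coefficients of $x$ are
large, LSQR needs $j$ steps to resolve them. By then it has admitted the noise on all
singular values above $S_j^{-1/2}$, and these may be far more than $j$ in number.

\begin{lemma}\label{bad}
Let the singular values be simple, let $1\le j\le n$, and put
\[
\nu_j^2=\eta^2S_j\kappa(S_j),\qquad
\Lambda_j=\sum_{i=1}^j\ \prod_{l\le j,\ l\ne i}\frac{t_l}{|t_l-t_i|}.
\]
If $|x_i|\ge8\Lambda_j\nu_j$ for all $i\le j$, then
$\Rl^{1/2}\ge\nu_j/\sqrt8-\frac32\delta_j$. If also $\delta_j=0$, then
$\Rl/\Rs\ge\kappa(S_j)/8$.
\end{lemma}

\begin{proof}
Write $\cP=\cP_{S_j}(\xi)$, so that $\E\cP^2=\nu_j^2$. For $k\ge j$, apply
Theorem~\ref{lower} with $w=\sum_{i\le j}x_iv_i$. Since $\|x-w\|=\delta_j$, we obtain
\[
\|x^{(k)}-x\|\ge\tfrac12(\cP-\delta_j)-\delta_j .
\]
For $k<j$, Lagrange interpolation of $r_k$ at $t_1,\ldots,t_j$ gives
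$1=r_k(0)\le\Lambda_j\max_{i\le j}|r_k(t_i)|$. The case $k=0$ shows that
$\Lambda_j\ge1$. Let $i\le j$ attain the maximum. Since $S_jt_i\ge1$, we have
$|\xi_i|\le\cP$, and therefore
\[
\|x^{(k)}-x\|\ge|\xi_i-r_k(t_i)y_i|\ge\frac{|x_i|-|\xi_i|}{\Lambda_j}-|\xi_i|
\ge8\nu_j-2\cP .
\]
Put $Y=\cP^2/\nu_j^2$. If $Y\le6$, the last quantity is at least $\cP$. Combining the two
cases gives
\[
\min_k\|x^{(k)}-x\|+\tfrac32\delta_j\ge\tfrac12\cP\,\mathbf{1}_{\{Y\le6\}} .
\]
Now $\E[Y\mathbf{1}_{\{Y\le6\}}]\ge1-\E Y^2/6\ge\frac12$, and Minkowski's inequality
proves the first claim. The second follows from $\Rs\le R_j=\eta^2S_j$.
\end{proof}

We can now determine the worst loss of LSQR against the TSVD method.

\begin{theorem}\label{tsvd}
For all $A$, $x_{true}$ and $\eta$,
\begin{equation}\label{fixedj}
\E\|x^{(k(S_j))}-x_{true}\|^2\le100N(A)\,R_j,\qquad j=1,\ldots,n,
\end{equation}
and $\Rl\le800N(A)\Rs$. If the singular values are simple, then
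\begin{equation}\label{sharp}
\frac{N(A)}{32}\le\sup_{x_{true}\ne0,\ \eta>0}\frac{\Rl}{\Rs}\le800N(A).
\end{equation}
The lower bound persists if $x_{true}$ is required to satisfy \eqref{picard} for some
$\beta>0$.
\end{theorem}

\begin{proof}
For $l\ge0$, each of the ranges $4^l\le st_i<4^{l+1}$ and $4^{-l-1}\le st_i<4^{-l}$
contains at most $N(A)$ indices, and each such index contributes at most $4^{-l}$ to
$\kappa(s)$. Hence $\kappa(s)\le\frac83N(A)$. Moreover, $\cB_{S_j}(x)\le\delta_j$. Since
$\frac{337}9\cdot\frac83<100$, \eqref{risk} gives \eqref{fixedj}. Also
$\Rl\le\|x\|^2=R_0$, so Lemma~\ref{oracle} gives $\Rl\le800N(A)\Rs$.

For the lower bound, take an interval $[a,2a)$ containing $N(A)$ singular values, and let
$\sigma_l$ be the largest of them. Let $j$ be the first index with $S_j\ge1/t_l$. Then
$j\le l$, so $S_j=S_{j-1}+1/t_j<2/t_l$. Every singular value in the interval thus
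satisfies $\frac14<S_jt_i<2$, and $\kappa(S_j)\ge N(A)/4$. Lemma~\ref{bad} with
$x=8\Lambda_j\nu_j(v_1+\cdots+v_j)$ proves \eqref{sharp}.

Finally, let $x$ satisfy \eqref{picard}. As $\nu_j/\eta$ depends only on $A$ and $j$, we
can choose $\eta$ so that $8\Lambda_j\nu_j=\sigma_j^\beta$. Then Lemma~\ref{bad} applies.
Either $j=n$ and $\delta_j=0$, or
\[
\delta_j/\eta=\mathcal{O}\big((\sigma_{j+1}/\sigma_j)^\beta\big)\to0\qquad(\beta\to\infty).
\]
Since $\Rs\le\delta_j^2+\eta^2S_j$, we get
$\liminf_{\beta\to\infty}\Rl/\Rs\ge\kappa(S_j)/8\ge N(A)/32$.
\end{proof}

\begin{remark}
Inequalities \eqref{risk} and \eqref{fixedj} use only $\E(u_i^Te)^2=\eta^2$. In
particular, they hold without expectations for deterministic noise with
$|u_i^Te|=\eta$.
\end{remark}

\section{Severely, moderately and mildly ill-posed problems}\label{kinds}

\subsection{Severely ill-posed problems}

\begin{theorem}\label{severe}
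Let $\rho>1$, and let $x_{true}$ and $\eta$ be arbitrary.
\begin{enumerate}
\item[(a)] If $c_1\rho^{-i}\le\sigma_i\le c_2\rho^{-i}$ for all $i$, with $c_1>0$, then
\[
\Rl\le800\Big(1+\frac{\log(2c_2/c_1)}{\log\rho}\Big)\Rs .
\]
\item[(b)] If $\sigma_{i+1}\le\sigma_i/\rho$ for all $i<n$, then for $j=1,\ldots,n$
\[
\E\|x^{(k(S_j))}-x_{true}\|^2\le\Big(1+\frac{16\rho}{3(\rho^2-1)}\Big)^2R_j .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $a\le\sigma_i<2a$, then $a/c_2\le\rho^{-i}<2a/c_1$. This confines $i$ to an
interval of length $\log(2c_2/c_1)/\log\rho$, and Theorem~\ref{tsvd} applies.

(b) Let $\gamma=\rho/(\rho^2-1)$. For $i>j$ we have
$S_jt_i\le\rho^{-2(i-j)}/(1-\rho^{-2})$. Hence $S_jt_i\le\gamma$ and
$\sum_{i>j}S_jt_i\le\gamma^2$. Apply Theorem~\ref{upper} with $w=x_j^{tsvd}$, for which
$\cB_{S_j}(w)=0$. This gives
\[
\E\|x^{(k(S_j))}-x_j^{tsvd}\|^2
\le\frac{256}9\sum_{i>j}(S_jt_i)^2\Big(x_i^2+\frac{\eta^2}{t_i}\Big)
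\le\frac{256}9\gamma^2R_j .
\]
Minkowski's inequality completes the proof.
\end{proof}

\begin{remark}
Part (a) removes the restriction $\rho\ge1+\sqrt2$ of \cite{jia17}, as well as the
assumptions on $x_{true}$ and on the simplicity of the singular values. The factor in
part (b) tends to one as $\rho\to\infty$.
\end{remark}

\subsection{Moderately and mildly ill-posed problems}

If $\sigma_i=i^{-\alpha}$, then $N(A)\ge(1-2^{-1/\alpha})n$. By Theorem~\ref{tsvd}, the
worst ratio $\Rl/\Rs$ is therefore of order $n$, however large the fixed exponent
$\alpha$ is. We now show that a large ratio can occur only for solutions whose
coefficients fall off abruptly. Assume
\begin{equation}\label{decay}
c_1i^{-\alpha}\le\sigma_i\le c_2i^{-\alpha},\qquad i=1,\ldots,n,\quad c_1>0,\quad
\alpha>\tfrac12 .
\end{equation}
The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ may depend on $\alpha$, $c_1$
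and $c_2$, and on $K$ or $\beta$ where these occur. We have $S_j\asymp j^{2\alpha+1}$.
For real $J\ge1$, the $i$-th term of $\kappa(J^{2\alpha})$ is of order
$\min\{i/J,J/i\}^{2\alpha}$. Since $2\alpha>1$, summation gives
\begin{equation}\label{kappa}
\kappa(J^{2\alpha})\lesssim J\quad(J\ge1),\qquad
\kappa(J^{2\alpha})\gtrsim J\quad(1\le J\le n).
\end{equation}

\begin{theorem}\label{moderate}
Assume \eqref{decay}, and suppose that for some $K\ge1$
\begin{equation}\label{double}
\delta_{\lfloor l/2\rfloor}\le K\delta_l,\qquad1\le l\le n/2 .
\end{equation}
Then $\Rl\le C\Rs$ for all $n$ and $\eta$, where $C$ depends only on $\alpha$, $c_1$,
$c_2$ and $K$. The model \eqref{picard} implies \eqref{double} for every $\beta>0$, with
$K$ depending only on $\alpha$, $\beta$, $c_1$ and $c_2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{oracle}, it suffices to prove $\Rl\lesssim R_j$ for every $j$. This is clear
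for $j=0$. For $j>n/2$, the last iterate $y$ gives
$\Rl\le\eta^2S_n\lesssim\eta^2S_j$.

Let $1\le j\le n/2$, and put $s=j^{2\alpha}$ and $j_l=\lfloor2^{-l}j\rfloor$. Iterating
\eqref{double} gives $\delta_{j_l}\le K^l\delta_j$. For $j_{l+1}<i\le j_l$ we have
$st_i\ge c_1^24^{\alpha l}$. Hence
\[
\cB_s(x)^2\le\delta_j^2\Big(1+\sum_{l\ge0}K^{2l+2}\exp(-c_1^24^{\alpha l})\Big)
\lesssim\delta_j^2 .
\]
By \eqref{kappa}, $s\kappa(s)\lesssim j^{2\alpha+1}\lesssim S_j$. Now \eqref{risk} gives
$\Rl\lesssim R_j$.

Under \eqref{picard} we have $x_i^2\asymp i^{-2\alpha\beta}$, so for $l\le n/2$
\[
\delta_{\lfloor l/2\rfloor}^2-\delta_l^2=\sum_{l/2<i\le l}x_i^2\lesssim l^{1-2\alpha\beta}
\lesssim\sum_{l<i\le2l}x_i^2\le\delta_l^2 .\qedhere
\]
\end{proof}

\begin{remark}
For $1\le j\le n/2$, the iterate used in the proof satisfies
$S_k\le\tau_k\le2j^{2\alpha}$, so $k\lesssim j^{2\alpha/(2\alpha+1)}$. For large $j$, LSQR
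thus reaches the accuracy of $x_j^{tsvd}$, up to a constant, in far fewer than $j$ steps.
An argument that matches one Ritz value to each retained singular value cannot detect
this.
\end{remark}

The restriction on $\alpha$ is necessary.

\begin{theorem}\label{half}
Let $\sigma_i=i^{-\alpha}$ with $0<\alpha\le\frac12$, and let \eqref{picard} hold with
$2\alpha\beta>1$. Put $c^2=\sum_{i=1}^\infty i^{-2\alpha\beta}$. Then
\[
\lim_{n\to\infty}\Rl=c^2\quad\text{for every }\eta>0,\qquad
\lim_{\eta\to0}\ \limsup_{n\to\infty}\Rs=0 .
\]
\end{theorem}

\begin{proof}
For $n\ge j$ we have $\Rs\le\sum_{i>j}i^{-2\alpha\beta}+\eta^2j^{2\alpha+1}$, which gives the
second claim. Theorem~\ref{lower} with $j=1$ and $w=0$ shows that, for all $k\ge1$,
\[
\|x^{(k)}\|\ge\tfrac12\|A^Tb\|\ge\tfrac12\big(\|A^Te\|-c\big).
\]
The mean $\eta^2\sum_{i\le n}i^{-2\alpha}$ of $\|A^Te\|^2$ tends to infinity, and the
variance is at most $2\eta^2$ times the mean. So $\|A^Te\|\to\infty$ in probability, and
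the best iterate is $x^{(0)}=0$ with probability tending to one. Since
$\min_k\|x^{(k)}-x\|\le\|x\|\le c$ and $\|x\|\to c$, the first claim follows.
\end{proof}

Finally, we drop \eqref{double} and bound only the signal-to-noise ratio.

\begin{theorem}\label{log}
Assume \eqref{decay}. If $L\ge1$ and $\|x_{true}\|\le e^L\eta$, then
\[
\Rl\lesssim\min\{n,L^{1+1/(2\alpha)}\}\,\Rs .
\]
For $\sigma_i=i^{-\alpha}$ there is $L_0=L_0(\alpha)$ such that, for all $n$, $\eta$ and
$L\ge L_0$,
\[
\sup_{0<\|x_{true}\|\le e^L\eta}\frac{\Rl}{\Rs}\asymp\min\{n,L^{1+1/(2\alpha)}\}.
\]
\end{theorem}

\begin{proof}
The upper bound of order $n$ follows from Theorem~\ref{tsvd}. For $j\ge1$ take
$s=2L\max\{1,c_1^{-2}\}j^{2\alpha}$. Then $e^{-st_i}\le e^{-2L}$ for $i\le j$, so
$\cB_s(x)^2\le\delta_j^2+\eta^2\lesssim R_j$. By \eqref{kappa},
\[
s\kappa(s)\lesssim s^{1+1/(2\alpha)}\lesssim L^{1+1/(2\alpha)}S_j .
\]
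The first claim now follows from \eqref{risk}, $\Rl\le R_0$ and Lemma~\ref{oracle}.

Let $\sigma_i=i^{-\alpha}$. Since $|1-u^{2\alpha}|\ge|1-u|$ for $u>0$, and
$j^{j-1}/(j-1)!\le e^j$, we have
\[
\Lambda_j\le\sum_{i=1}^j\ \prod_{l\le j,\ l\ne i}\frac i{|i-l|}
=\sum_{i=1}^j\binom{j-1}{i-1}\frac{i^{j-1}}{(j-1)!}\le2^{j-1}e^j .
\]
Let $1\le j\le n^{2\alpha/(2\alpha+1)}$. Then $1\le S_j\le j^{2\alpha+1}\le n^{2\alpha}$, and
\eqref{kappa} gives $\kappa(S_j)\asymp j^{1+1/(2\alpha)}$. For
$x=8\Lambda_j\nu_j(v_1+\cdots+v_j)$, Lemma~\ref{bad} yields
$\Rl/\Rs\gtrsim j^{1+1/(2\alpha)}$, while
\[
\|x\|/\eta=8\Lambda_j\big(jS_j\kappa(S_j)\big)^{1/2}\le e^{L_0j}
\]
for some $L_0=L_0(\alpha)\ge1$. Choosing
$j=\lfloor\min\{L/L_0,\,n^{2\alpha/(2\alpha+1)}\}\rfloor$ completes the proof.
\end{proof}

\section{Conclusions}\label{concl}

Whether LSQR and CGLS have the full regularization depends on the reference method.
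Against Tikhonov regularization they always have it, within an absolute constant. Against
the TSVD method, the worst loss for a matrix with simple singular values has the exact
order $N(A)$. It is bounded for every severely ill-posed problem. For moderately and mildly
ill-posed problems it is bounded under each fixed Picard model, and otherwise grows at
worst like $L^{1+1/(2\alpha)}$. Under the Picard model the dividing exponent is
$\alpha=\frac12$, and no transition occurs at $\alpha=1$.

We have not optimized the absolute constants, and we have not treated rounding errors. The
rule \eqref{stop} reduces the choice of a stopping index to the choice of a Tikhonov
parameter, but we do not propose a new method for the latter.

\end{document}
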